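# An elementary proof of the Ji–Szulkin theorems on the logarithmic Schrödinger equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ji and Szulkin proved that $-\Delta u+V(x)u=u\log u^2$ has solutions of arbitrarily large energy if $V$ is coercive, and a positive ground state if $V$ is a bounded well. We give short proofs of both theorems. The first follows from the Borsuk–Ulam theorem on finite-dimensional $L^2$-spheres, and the second from minimization in balls. In each case one weak limit and a multiplication by a constant produce the solution. We use no Palais–Smale condition, infinite-dimensional deformation, nonsmooth analysis, Orlicz space or perturbation of the equation.

## 1. Introduction

Let $N\ge1$, and let $V\in C(\mathbb R^N,\mathbb R)$ be bounded below. Consider the equation

$$-\Delta u+V(x)u=u\log u^2\qquad\text{in }\mathbb R^N \tag{1}$$

and its energy

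$$J(u)=\frac12\int\big(|\nabla u|^2+(V+1)u^2-u^2\log u^2\big).$$

Put $X=\{u\in H^1(\mathbb R^N):\int|V|u^2<\infty\}$. As in [8], a *solution* is a function $u\in X$ with $u^2\log u^2\in L^1$ that satisfies (1) against all test functions in $C_c^\infty(\mathbb R^N)$. A *ground state* is a nonzero solution of least energy.

**Theorem A.** *If $V(x)\to\infty$ as $|x|\to\infty$, then (1) has infinitely many solutions $\pm u_n$ with $J(\pm u_n)\to\infty$.*

**Theorem B.** *If $\lim_{|x|\to\infty}V(x)=\sup V=:V_\infty\in\mathbb R$, then (1) has a ground state $u>0$.*

These are the main results, Theorems 1.1 and 1.2, of Ji and Szulkin [8]. Their Theorem 1.2 also assumes $V_\infty>-1$ and $\sigma(-\Delta+V+1)\subset(0,\infty)$. A known rescaling removes these assumptions (see [7, Remark 1.1]), so we claim no novelty for the statements. We do not discuss the $p$-Laplacian variants sketched at the end of [8].

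### Previous proofs

The difficulty is that $J$ may take the value $+\infty$ on $X$. It has been handled in several ways.

- **Nonsmooth critical point theory.** Following Squassina and Szulkin [13], Ji and Szulkin split $J$ into a $C^1$ part and a convex lower semicontinuous part. They use a pseudo-gradient field with locally compact support to prove a deformation lemma. Theorem A then comes from the Palais–Smale condition and a fountain argument. Theorem B comes from a mountain pass argument, Lions' lemma and the existence theorem of [13]. A general fountain theorem for such functionals is proved in [1].

- **A smaller space.** In Cazenave's Orlicz-type space [4] the energy is $C^1$; see also [2]. Smooth minimax theorems apply once differentiability and compactness have been established in that space.

- **Perturbation.** Huang and Yang [7] recently reproved Theorem A for $N\ge3$ using only smooth critical point theory. They add a small multiple of $\int|u|^q$, $q<2$, verify the Palais–Smale condition in $X\cap L^q$, and construct symmetric minimax values. They then remove the perturbation, proving strong convergence in $X$ and convergence of the logarithmic integrals. This is the most elementary earlier proof of Theorem A that we know. The method is developed further for radial problems in [6].

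- **Constrained minimization.** Shuai [12] obtained positive and sign-changing solutions this way for several classes of potentials. On $\mathbb R^N$ one must prove compactness of minimizing sequences, and then show that a minimizer of the nonsmooth functional solves the equation. See [9] for a recent treatment of both steps under partial confinement.

### What is new

Our contribution is the proof. We do not look for critical points of $J$. We look for critical points of

$$E(w)=\int\big(|\nabla w|^2+Vw^2-w^2\log w^2\big)$$

on the unit $L^2$-sphere of a space of compactly supported functions, where $E$ is $C^1$. For Theorem A this space is finite-dimensional, so the sphere is compact and there is no Palais–Smale condition or linking geometry to check.

At a critical point the Lagrange multiplier equals the critical value. If the critical points converge weakly to $w$ and the critical values converge to $\lambda$, then $u=e^{\lambda/2}w$ solves (1), and

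$$J(u)=\tfrac12e^\lambda\|w\|_2^2 .$$

The energy is thus read off from the multiplier. We never need strong convergence in $X$, or convergence of the logarithmic integrals along the approximating sequence.

The separate ingredients are classical. Galerkin approximation in Lusternik–Schnirelmann theory goes back at least to Browder [3]. Minimization of $E$ on the $L^2$-sphere appears in Rothaus [11]. Approximation by problems on bounded domains is used in [14, 15].

### Results used

We use the Sobolev and Rellich theorems, the continuity of Nemytskii operators, the Lagrange multiplier rule, and the following.

**Borsuk–Ulam theorem.** An odd continuous map from the unit sphere of a Euclidean space of dimension greater than $d$ into $\mathbb R^d$ has a zero.

For Theorem B only, we use two more textbook facts, both also used in [8]. One is interior regularity: weak solutions of semilinear equations with subcritical growth are continuous. The other is the following inequality.

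**Logarithmic Sobolev inequality** ([5]; [10, Theorem 8.14] with $a^2=\pi$). If $w\in H^1(\mathbb R^N)$ and $\|w\|_2=1$, then

$$\int\big(|\nabla w|^2-w^2\log w^2\big)\ \ge\ L:=N+\tfrac N2\log\pi. \tag{2}$$

## 2. From critical points on spheres to solutions

The map $u\mapsto e^{c/2}u$ is a bijection from the solutions for $V$ to the solutions for $V+c$, and it multiplies the energy by $e^c$. **We therefore assume $V\ge1$.** Then $X$ is a Hilbert space, continuously embedded in $H^1(\mathbb R^N)$, with

$$\langle u,v\rangle=\int(\nabla u\cdot\nabla v+Vuv),\qquad \|u\|^2=\langle u,u\rangle .$$

Let $f(s)=s\log s^2$, with $f(0)=0$. Fix $p>2$, with $p<2N/(N-2)$ if $N\ge3$. Since $|f(s)|\le C(1+|s|^{p/2})$, the map $w\mapsto f(w)$ is continuous from $L^p(B)$ to $L^2(B)$ for every ball $B$. By Rellich's theorem,

$$w_n\rightharpoonup w\text{ in }X\quad\Longrightarrow\quad w_n\to w\ \text{ and }\ f(w_n)\to f(w)\ \text{ in }L^2_{\rm loc}. \tag{3}$$

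Let $H_n=H_0^1(\{|x|<n\})$, regarded as a closed subspace of $X$. By the same continuity, $E$ is $C^1$ on $H_n$, with

$$\tfrac12E'(w)\varphi=\langle w,\varphi\rangle-\int (f(w)+w)\varphi .$$

For a closed subspace $Y$ of some $H_n$, put $S(Y)=\{w\in Y:\|w\|_2=1\}$. A critical point $w$ of $E$ on $S(Y)$ satisfies

$$\langle w,\varphi\rangle-\int f(w)\varphi=E(w)\int w\varphi\qquad\text{for all }\varphi\in Y. \tag{4}$$

Indeed, the Lagrange rule gives (4) with some constant in place of $E(w)$, and the choice $\varphi=w$ identifies that constant.

Finally, put $S=\bigcup_nS(H_n)$.

**Lemma 1.** *There is a constant $C_0$ such that*

$$\tfrac12\|w\|^2+\int w^2|\log w^2|\le E(w)+C_0\qquad\text{for all }w\in S.$$

*Proof.* We have $2\log^+s^2\le C|s|^{1-2/p}$. Since $\|w\|_2=1$, the Hölder and Sobolev inequalities give

$$2\int w^2\log^+w^2\le C\int|w|\,(w^2)^{1-1/p}\le C\|w\|_p\le C'\|w\|\le\tfrac12\|w\|^2+C_0 .$$

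Now use $E(w)=\|w\|^2+\int w^2|\log w^2|-2\int w^2\log^+w^2$. ∎

Fix $\chi\in C_c^\infty(\mathbb R^N)$ with $0\le\chi\le1$ and $\chi=1$ near $0$, and let $\chi_R(x)=\chi(x/R)$. For every $u\in X$ we have $\chi_Ru\to u$ in $X$ as $R\to\infty$.

**Lemma 2.** *Every solution $u$ satisfies $E(u)=0$, that is, $J(u)=\frac12\|u\|_2^2$.*

*Proof.* Since $f(u)\in L^2_{\rm loc}$, the weak equation extends by density to test functions in any $H_n$. Hence $\langle u,\chi_Ru\rangle=\int\chi_Ru^2\log u^2$. Let $R\to\infty$ and use dominated convergence. ∎

By separability, there is a sequence $(\varphi_j)$ in $C_c^\infty(\mathbb R^N)$ that contains a dense subset of each $H_n$. Put

$$F_n=\operatorname{span}\{\varphi_1,\dots,\varphi_n\}.$$

Each $F_n$ lies in some $H_k$, and $\dim F_n\to\infty$.

**Lemma 3.** *Let $(Y_n)$ be either $(F_n)$ or $(H_n)$. For all large $n$, let $w_n$ be a critical point of $E$ on $S(Y_n)$, and suppose that $E(w_n)$ is bounded. Then, along a subsequence, $E(w_n)\to\lambda$ and $w_n\rightharpoonup w$ in $X$. The function $u=e^{\lambda/2}w$ is a solution of (1), and*

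$$J(u)=\tfrac12e^\lambda\|w\|_2^2.$$

*Proof.* By Lemma 1 and (3), we may assume that $E(w_n)\to\lambda$ and that $w_n\to w$ weakly in $X$ and almost everywhere. Lemma 1 and Fatou's lemma give $w^2\log w^2\in L^1$, so also $u^2\log u^2\in L^1$.

Each $\varphi_j$ belongs to $Y_n$ for all large $n$. By (3) we may pass to the limit in (4), and we obtain

$$\langle w,\varphi\rangle=\int\big(f(w)+\lambda w\big)\varphi$$

for $\varphi=\varphi_j$. Both sides are continuous in $\varphi$ on each $H_k$, so the identity holds for all $\varphi\in C_c^\infty(\mathbb R^N)$. Since $e^{\lambda/2}(f(w)+\lambda w)=f(u)$, the function $u$ is a solution. Lemma 2 gives its energy. ∎

## 3. Proof of Theorem A

We need only the simplest deformation lemma, on a finite-dimensional sphere. It is standard, and we prove it by gradient descent with a fixed step.

**Lemma 4.** *Let $\Sigma$ be the unit sphere of a finite-dimensional Euclidean space, and let $a<b$. Suppose that $g\in C^1(\Sigma)$ is even and has no critical value in $[a,b]$. Then there is an odd continuous map $\eta:\Sigma\to\Sigma$ that sends $\{g\le b\}$ into $\{g\le a\}$.*

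*Proof.* The tangential gradient $\nabla g$ is odd and continuous. By compactness, there are $a'<a$ and $\delta>0$ such that $|\nabla g|^2\ge2\delta$ on $\{a'\le g\le b\}$. For $h>0$ put

$$T(x)=\frac{x-h\nabla g(x)}{|x-h\nabla g(x)|}.$$

The denominator equals $(1+h^2|\nabla g(x)|^2)^{1/2}$. So $T$ is odd and continuous, and

$$g(T(x))=g(x)-h|\nabla g(x)|^2+o(h)\qquad(h\to0)$$

uniformly on $\Sigma$. Fix $h$ so small that the error term is at most $h\delta$ and $a'+h\delta\le a$.

If $a'\le g(x)\le b$, then $g(T(x))\le g(x)-h\delta$. If $g(x)\le a'$, then $g(T(x))\le a$. Thus $g(T(x))\le\max\{g(x)-h\delta,\,a\}$ whenever $g(x)\le b$. Take $\eta$ to be the iterate $T^\ell$, where $\ell h\delta\ge b-a$. ∎

*Proof of Theorem A.* The embedding $X\subset L^2(\mathbb R^N)$ is compact, by Rellich's theorem and the bound

$$\int_{|x|>R}w^2\le\frac{\|w\|^2}{\inf_{|x|>R}V}.$$

Fix $a\in\mathbb R$. By Lemma 1, the set $K=\{w\in S:E(w)\le a\}$ is bounded in $X$, hence precompact in $L^2$. Cover it by finitely many open $L^2$-balls of radius $1$, with centres $v_1,\dots,v_d$. Define the linear map

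$$P(w)=\Big(\int wv_1,\dots,\int wv_d\Big)\in\mathbb R^d .$$

Then $P$ has no zero on $K$. Indeed, if $\|w\|_2=1$ and $P(w)=0$, then $\|w-v_i\|_2^2=1+\|v_i\|_2^2\ge1$ for every $i$.

Fix $k$ with $\dim F_k>d$, and fix $b>a$ such that $E\le b$ on the compact set $S(F_k)$. We claim that for every $n\ge k$, the function $E$ has a critical point $w_n$ on $S(F_n)$ with

$$a\le E(w_n)\le b.$$

If not, apply Lemma 4 to $E$ on $S(F_n)$, using the $L^2$ inner product on $F_n$. It gives an odd continuous map $\eta$ with $\eta(S(F_k))\subset K$. Then $P\circ\eta:S(F_k)\to\mathbb R^d$ is odd, continuous and has no zero. This contradicts the Borsuk–Ulam theorem and proves the claim.

Now apply Lemma 3 to $(w_n)$. We have $\lambda\ge a$, and $\|w\|_2=1$ by the compact embedding. So (1) has a solution $u$ with

$$J(u)=\tfrac12e^\lambda\ge\tfrac12e^a .$$

Since $a$ is arbitrary, and $-u$ is a solution with the same energy, the theorem follows. ∎

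## 4. Proof of Theorem B

Let $m=\inf_SE$. It is finite by Lemma 1.

**Step 1: every nonzero solution has energy at least $\frac12e^m$.** We claim that

$$m\le\frac{E(v)}{\|v\|_2^2}+\log\|v\|_2^2\qquad\text{if }v\in X\setminus\{0\}\text{ and }v^2\log v^2\in L^1. \tag{5}$$

The right side equals $E(v/\|v\|_2)$, so (5) holds when $v$ has compact support. In general, apply it to $\chi_Rv$ and let $R\to\infty$. The logarithmic term converges by dominated convergence, because

$$\big|(\chi_Rv)^2\log(\chi_Rv)^2\big|\le v^2|\log v^2|+v^2.$$

If $v$ is a nonzero solution, then (5) and Lemma 2 give $J(v)=\frac12\|v\|_2^2\ge\frac12e^m$.

**Step 2: a nonnegative solution attains this bound.** Put $W=V_\infty-V$, so that $W\ge0$ and $W(x)\to0$ as $|x|\to\infty$. Put $m_\infty=L+V_\infty$. By (2),

$$E(w)\ge m_\infty-\int Ww^2\qquad\text{for all }w\in S. \tag{6}$$

The Gaussian $G=\pi^{-N/4}e^{-|x|^2/2}$ satisfies $\|G\|_2=1$ and $-\Delta G-f(G)=LG$. So (5) gives

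$$m\le E(G)=m_\infty-\int WG^2. \tag{7}$$

If $W\equiv0$, then $m=m_\infty$ and $e^{m/2}G$ is a positive solution of energy $\frac12e^m$, which proves the theorem. Assume from now on that $W\not\equiv0$. Then $m<m_\infty$ by (7).

By Lemma 1, minimizing sequences for $E$ on $S(H_n)$ are bounded. By (3), $S(H_n)$ is weakly sequentially closed and $E$ is weakly sequentially lower semicontinuous on it. So $E$ has a minimizer $w_n$ on $S(H_n)$. Replacing $w_n$ by $|w_n|$, we may assume $w_n\ge0$. The sets $S(H_n)$ increase to $S$, so $E(w_n)\to m$.

Lemma 3 gives a weak limit $w\ge0$, with $\|w\|_2\le1$, such that $u=e^{m/2}w$ is a solution and $J(u)\le\frac12e^m$.

If $w=0$, then $\int Ww_n^2\to0$ along the subsequence, by (3) and the decay of $W$. Then (6) gives $m\ge m_\infty$, a contradiction. Hence $u\ne0$, and $u$ is a ground state by Step 1.

**Step 3: $u>0$.** This is a case of Vázquez's strong maximum principle [16]. We give a direct barrier argument.

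By interior regularity, $u$ is continuous. After moving the origin, there are $r>0$ and $\varepsilon\in(0,1/e)$ such that $u\ge\varepsilon$ on $\{|x|\le r\}$. The function $\beta(s)=V_\infty s-f(s)$ is increasing on $[0,\varepsilon]$, and $\Delta u\le\beta(u)$ weakly.

Fix $R>r$. On the annulus $A=\{r<|x|<R\}$ put $z(x)=\varepsilon e^{-\mu(|x|-r)}$. For large $\mu$ we have, throughout $A$,

$$\frac{\Delta z}{z}=\mu^2-\frac{\mu(N-1)}{|x|}\ \ge\ V_\infty-\log\varepsilon^2+2\mu(|x|-r)=\frac{\beta(z)}{z}.$$

Let $z_R=\varepsilon e^{-\mu(R-r)}$ and $\psi=(z-z_R-u)^+$. The function $\psi$ vanishes on $\partial A$, so $\psi\in H_0^1(A)$. Wherever $\psi>0$, we have $0\le u<z\le\varepsilon$. Therefore

$$\int_A|\nabla\psi|^2=\int_A\nabla(z-u)\cdot\nabla\psi\le\int_A\big(\beta(u)-\beta(z)\big)\psi\le0 .$$

Hence $\psi=0$, that is, $u\ge z-z_R>0$ in $A$. Since $R$ is arbitrary, $u>0$ in $\mathbb R^N$. ∎
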